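\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EL}{\mathsf{EL}_{K,\Box}}
\newcommand{\CEL}{\mathsf{EL}_{I,C}}

\title{Iteration and Fixed Points:\\ The Logic of Common Knowability and Common Belief}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Common knowledge may be defined as the conjunction of all finite levels of mutual knowledge, or as a greatest fixed point. The two definitions agree in relational models and come apart in topological ones, where the first has been axiomatized, to our knowledge, only by rules with infinitely many premises. We determine the logic of both notions for the multi-agent version of Bjorndahl and \"Ozg\"un's topological semantics of knowledge, knowability, and belief. We give a sound and complete finitary axiomatization, based on a new induction rule with fresh propositional letters. We show that the logic is decidable, and in fact EXPTIME-complete, although it lacks the finite model property. These results also settle the logic of the two notions on the rational plane, where van Benthem and Sarenac separated them. Finally, we prove that no finite set of sound axiom schemes and schematic rules axiomatizes the iterative notion, even for two agents.
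\end{abstract}

\section{Introduction}

Since the work of Lewis \cite{Lewis} and Aumann \cite{Aumann}, common knowledge has usually been explained by a hierarchy: everybody knows $\phi$, everybody knows that everybody knows $\phi$, and so on. Its logic, however, is obtained from a different description, as the greatest fixed point of ``$\phi$ is true and everybody knows this''. Barwise \cite{Barwise} argued that the \emph{iterative} account and the \emph{fixed-point} account describe different concepts. Relational semantics cannot register the difference, because an agent in a relational model knows any conjunction, however large, of things that she knows.

Evidence behaves otherwise. One may have evidence for each of infinitely many propositions and none for their conjunction. Van Benthem and Sarenac \cite{vBS} accordingly showed that the two accounts diverge in topological models, and already on the rational plane. The same tension affects topological theories of \emph{belief}. Refining an analysis of Stalnaker \cite{Stalnaker}, Bjorndahl and \"Ozg\"un \cite{BO} distinguish what is known from what is knowable, and arrive at the dense-interior semantics for belief of Baltag et al.\ \cite{BBOS}. Each agent's beliefs then satisfy the familiar $\mathsf{KD45}$ laws. Yet, as we shall see, every level of mutual belief in $p$ can hold while one of the agents believes that some level fails.

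What, then, are the laws of the hierarchy itself? The fixed-point account is well understood. It has finitary axiomatizations in relational models \cite{HM} and in neighborhood models \cite{LM,Heifetz96}, and over interior operators it is decidable and has the finite model property \cite{DF}. For the iterative account the existing tools are infinitary. Heifetz \cite{Heifetz99} compares the two accounts in infinitary logics. Tanaka \cite{Tanaka} proves that a common knowledge logic with an $\omega$-rule is complete for neighborhood frames and incomplete for relational ones. We know of no earlier decision procedure or finitary axiomatization for the iterative notion in a topological or neighborhood semantics where it differs from the fixed point.

We answer these questions for a language containing knowledge, knowability, and belief, together with both accounts of the corresponding common attitudes for all groups. There are three main results.
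\begin{enumerate}
\item The logic has a sound and complete finitary axiomatization (Theorem \ref{thm:complete}). Its one unusual rule uses a fresh letter to stand for an arbitrary level of the hierarchy.
\item The logic is EXPTIME-complete (Theorem \ref{thm:exp}), so it is no harder than the classical logic of common knowledge.
\item No finite set of sound axiom schemes and schematic rules axiomatizes it (Theorem \ref{thm:nfa}). The obstruction already appears with two interior operators and their iteration.
\end{enumerate}
Thus the difference between Barwise's two accounts shows up in the form that their axiomatizations can take: the fixed point has a finite schematic axiomatization and the hierarchy has none.

Several of our tools have precedents. The new rule is a relative of Scott's computational induction \cite{Scott} and of Gabbay's rules with fresh letters \cite{Gabbay}. The decision procedure refines Pratt's elimination method \cite{Pratt}, using counters reminiscent of the countdown games of \cite{KK}. Tree-like spaces and maps from the rational plane onto them are used in \cite{vBBCS}. The main new ingredient is a finite description of models in which some distances must stay bounded while others tend to infinity.

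Section \ref{sec:sem} presents the semantics and separates the two accounts. Section \ref{sec:sys} introduces the axiom system and states the positive results, which are proved in Section \ref{sec:proofs}. Section \ref{sec:weak} shows that finite schematic systems are too weak. Section \ref{sec:dis} concludes.

\section{Common Knowledge, Knowability, and Belief}\label{sec:sem}

Fix a finite set of agents that includes $1$ and $2$. A \defin{group} is a nonempty set of agents. Formulas are generated by
$$
\phi ::= \top \mid p \mid \neg\phi \mid \phi\land\phi \mid K_i\phi \mid \Box_i\phi \mid I^\Box_G\phi \mid I^B_G\phi \mid C^\star_G\phi,
$$
where $p$ is a propositional letter, $i$ is an agent, $G$ is a group, and $\star\in\{K,\Box,B\}$ is an \defin{attitude}. We read $K_i$ as knowledge and $\Box_i$ as knowability. We write $\Diamond_i$ for $\neg\Box_i\neg$ and, following \cite{BO}, define belief by $B_i\phi:=K_i\Diamond_i\Box_i\phi$. The mutual attitudes are $E^\star_G\phi:=\bigwedge_{i\in G}\star_i\phi$. We omit $\star$ and $G$ when they are clear.

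\subsection{Multi-agent topological models}

A \defin{model} consists of a nonempty set $X$, a valuation, and, for each agent $i$, a topology $\cT_i$ on $X$ and a partition $\Pi_i$ of $X$ into $\cT_i$-open \defin{cells}. These are the multi-agent evidence models of \cite{BBF,BGG}. The cell $\Pi_i(x)$ containing $x$ plays the role of the epistemic range in \cite{BO}. The Boolean clauses are as usual, and
$$
\val{K_i\phi}=\{x:\Pi_i(x)\subseteq\val\phi\},\qquad \val{\Box_i\phi}=\mathit{int}_i\val\phi .
$$
Thus $B_i\phi$ is true at $x$ just in case the interior of $\val\phi$ is dense in $\Pi_i(x)$. We use the same symbols for modalities and for the corresponding operations on sets. Each of $K_i$, $\Box_i$, $B_i$ preserves finite intersections.

\subsection{Iteration and fixed points}

The two accounts of a common attitude are given by
$$
\val{I^\star_G\phi}=\bigcap_{n\geq0}(E^\star_G)^n\val\phi,\qquad
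\val{C^\star_G\phi}=\text{the largest }Y\text{ with }Y\subseteq\val\phi\cap E^\star_GY .
$$
Both include the truth of $\phi$. The usual non-factive versions of common belief are $I^B_GE^B_G\phi$ and $C^B_GE^B_G\phi$. Since $K_i$ preserves arbitrary intersections, an operator $I^K_G$ would coincide with $C^K_G$, so we leave it out.

A formula $s=I^\star_G\phi$ is called an \defin{iterate}. It is a \emph{knowability iterate} or a \emph{belief iterate} according to $\star$, and we write $\phi_s$ for $\phi$ and $G_s$ for $G$. Put
$$
f_s(\alpha):=\phi_s\land E^\star_G\alpha,\qquad s^n:=f_s^n(\top).
$$
The \defin{levels} $s^n$ decrease with $n$, and $\val s=\bigcap_n\val{s^n}$.

In a finite model the levels stabilize and $I$ agrees with $C$. The following variation on Rubinstein's electronic mail game \cite{Rubinstein} therefore shows that the finite model property fails.

\begin{proposition}\label{pro:ex}
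For $G=\{1,2\}$ and $\star\in\{\Box,B\}$, the formula $Ip\land B_1\neg Ip\land\neg EIp\land\neg Cp$ is satisfiable.
\end{proposition}

\begin{proof}
Let $X=\{o\}\cup\{(n,k):n\geq1,\ 0\leq k\leq n\}$. Agent 1 has the cell $\{o\}\cup\{(n,0):n\geq1\}$, with the cofinite topology. For $k<n$, the pair $\{(n,k),(n,k+1)\}$ is an indiscrete cell of agent 1 if $k$ is odd, and of agent 2 if $k$ is even. All remaining cells are singletons. Let $p$ fail exactly at the points $(n,n)$. By induction, $E^jp$ fails exactly at the points $(n,k)$ with $n-k\leq j$. Hence $\val{Ip}=\{o\}$, which is nowhere dense for agent 1, and the formula holds at $o$.
\end{proof}

\section{The Standard System Revised}\label{sec:sys}

For each agent we adopt the system $\EL$ of \cite{BO}: $\mathsf{S5}$ for $K_i$, $\mathsf{S4}$ for $\Box_i$, and $K_i\phi\to\Box_i\phi$, with modus ponens and necessitation. By \cite[Section 3]{BO}, this system proves that $B_i$ is a $\mathsf{KD45}$ modality with $K_i\phi\to B_i\phi$, and it proves
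$$
\text{(RB) } B_i\phi\to B_i\Box_i\phi,\qquad
\text{(wF) } B_i\phi\to\Diamond_i\phi,\qquad
\text{(CB) } B_i(\Box_i\phi\lor\Box_i\neg\Box_i\phi).
$$
For $C$ we use the standard fixed-point axiom and induction rule. Proposition \ref{pro:ex} shows that the fixed-point axiom fails for $I$, so a different idea is needed there: we reason about an unspecified finite level.

Let $s_1,\dots,s_k$ be iterates and let $p_1,\dots,p_k$ be distinct letters. A \defin{level hypothesis} is a formula
$$
s_j\to f_{s_j}^n(p_j)\quad(n\geq0)\qquad\text{or}\qquad f_{s_j}(p_j)\to p_j,
$$
prefixed by a possibly empty string of modalities $K_i$. Such formulas are true whenever $p_j$ denotes a level of $s_j$. For any formula $\Gamma$, let $\Gamma'$ result from simultaneously substituting $f_{s_j}(p_j)$ for each $p_j$. So $\Gamma'$ says of the next level what $\Gamma$ says of the present one.

Let $\CEL$ be the extension of the systems $\EL$ by Table \ref{tbl:ax}.

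\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
(Fix) & $\vdash C\phi\to\phi\land EC\phi$ & Fixed point\\
(Ind) & from $\vdash\chi\to\psi\land E\chi$ infer $\vdash\chi\to C\psi$ & Induction\\
(Unf) & $\vdash I\phi\to\phi\land IE\phi$ & Unfolding\\
(LI) & from $\vdash H\land\chi\to\Gamma$ and $\vdash H\land\Gamma'\to\psi\land E\Gamma$ & Level induction\\
 & infer $\vdash\chi\to I\psi$ & \\
\bottomrule
\end{tabular}
\caption{Additional axioms and rules. Within each line, the displayed $E$, $I$, $C$ have the same attitude and group. In (LI), $H$ is a finite conjunction of level hypotheses, and the letters $p_j$ do not occur in $\chi,\psi,s_1,\dots,s_k$.}\label{tbl:ax}
\end{table}

With $k=0$, (LI) is the usual induction rule. With $s_1=I\phi$ and $\Gamma=p_1$, it derives $I\phi\to I\psi$ from $\phi\to\psi$. Repeated use of (Unf) gives $\vdash s\to s^n$ for every iterate $s$ and every $n$.

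\begin{proposition}\label{pro:sound}
$\CEL$ is sound.
\end{proposition}

\begin{proof}
Only (LI) needs comment. Suppose its premises are valid, and fix a model. For each $n$, reinterpret every $p_j$ as $\val{s_j^n}$, and let $Y_n$ be the resulting extension of $\Gamma$. Under this interpretation $H$ is true everywhere, $\Gamma'$ has extension $Y_{n+1}$, and $\chi$ and $\psi$ are unaffected. So $\val\chi\subseteq Y_n$ and $Y_{n+1}\subseteq\val\psi\cap EY_n$ for all $n$. By induction, $Y_n$ is contained in the $n$th level of $I\psi$. Hence $\val\chi\subseteq\val{I\psi}$.
\end{proof}

\subsection{Technical results}

\begin{theorem}\label{thm:complete}
$\CEL$ is sound and complete with respect to the class of all models. Every consistent formula is satisfied in a countable model in which every cell of every agent is homeomorphic to $\Q$.
\end{theorem}

\begin{theorem}\label{thm:exp}
Satisfiability is EXPTIME-complete.
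\end{theorem}

The \defin{rational plane} is $\Q\times\Q$, with $\Box_1$ interpreted as interior within rows and $\Box_2$ as interior within columns.

\begin{corollary}\label{cor:plane}
A formula whose only modalities are $\Box_1,\Box_2,I^\Box_{\{1,2\}},C^\Box_{\{1,2\}}$ is valid on the rational plane if and only if it is provable in $\CEL$. In particular, the logic of the rational plane in this language is decidable.
\end{corollary}

\section{Completeness and Decidability}\label{sec:proofs}

The difficulty can be seen in Proposition \ref{pro:ex}. To make $I\phi$ true at a point, its neighbors must satisfy higher and higher levels of $I\phi$, though they may all falsify $I\phi$ itself. To make $I\psi$ false, we need paths to $\neg\psi$ of one fixed length. These paths must respect arbitrarily high levels of the iterates that are true along the way. We record such demands as \emph{promises}, and show that a finite amount of information about them suffices.

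\subsection{Promises and certificates}

Given a finite set of formulas, let $\Sigma_0$ be its least superset that is closed under subformulas and contains
\begin{itemize}
\item $\star_iC^\star_G\phi$, whenever it contains $C^\star_G\phi$ and $i\in G$;
\item $K_i\neg s$ and $\Box_i\neg s$, whenever it contains an iterate $s$ and $i\in G_s$.
\end{itemize}
The \defin{closure} $\Sigma$ is obtained by adding $\neg\Box_i\alpha$ and $\Box_i\neg\Box_i\alpha$ for each $\Box_i\alpha\in\Sigma_0$. It has polynomial size and contains no new iterates.

A \defin{type} is a set $t\subseteq\Sigma$ such that membership in $t$ respects the Boolean connectives, $\alpha\in t$ whenever $t$ contains $K_i\alpha$, $\Box_i\alpha$, $I^\star_G\alpha$ or $C^\star_G\alpha$, and $\star_iC^\star_G\alpha\in t$ whenever $C^\star_G\alpha\in t$ and $i\in G$. We also write $t$ for the conjunction of its members and the negations of the other members of $\Sigma$. A type is \defin{$i$-settled} if it contains $\Box_i\alpha$ or $\Box_i\neg\Box_i\alpha$ for each $\Box_i\alpha\in\Sigma_0$. No type contains both.

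Agent $i$ has four \defin{moves}: $K_i$, $\Box_i$, $B_i$ and $D_i$. The moves $\Box_i$ and $D_i$ are \defin{local}, and the moves $B_i$ and $D_i$ are \defin{generic}. A move $m$ of agent $i$ gives a \defin{step} from $t$ to $t'$ if
\begin{itemize}
\item $t$ and $t'$ contain the same formulas $K_i\alpha$;
\item if $m$ is local, every $\Box_i\alpha\in t$ belongs to $t'$;
\item if $m$ is generic, $t'$ is $i$-settled.
\end{itemize}
Note that local steps of agent $i$ from an $i$-settled type never change the set of formulas $\Box_i\alpha$ in the type.

For each iterate $s\in\Sigma$ and each $i\in G_s$ there is a \defin{promise} $\pr{\Box_i,s}$. If $s$ is a belief iterate there is also a promise $\pr{B_i,s}$. We say that these promises belong to agent $i$. At level $n$ they stand for the formulas $\Box_is^n$ and $B_is^n$. For a set $S$ of promises, $S^n$ is the conjunction of its members at level $n$. The promises \defin{born} at a type $t$ are
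\begin{itemize}
\item $\pr{\Box_i,s}$, where $s$ is a knowability iterate and $s\in t$;
\item $\pr{B_i,s}$, where $s$ is a belief iterate and $K_i\neg s\notin t$.
\end{itemize}

A \defin{label} is a function $\ell$ from promises to $\omega\cup\{\infty\}$. Its \emph{support} is the set of promises with nonzero value. We identify a set of promises with the label that is $\infty$ on that set and $0$ elsewhere.

Consider a step from $t$ to $t'$ by a move $m$ of agent $i$, and a label $\ell$. Let $\ell^+$ be $\ell$ with the values of the promises born at $t$ raised to $\infty$. For an iterate $s$ with $i\in G_s$, let $h(s)$ be the largest of $0$ and those of the following that apply:
\begin{itemize}
\item[(a)] $\ell^+\pr{\Box_i,s}$, if $m$ is local;
\item[(b)] $\ell^+\pr{B_i,s}$, if $m$ is generic and $s$ is a belief iterate;
\item[(c)] $\infty$, if $m$ is generic, $s$ is a knowability iterate, and $\Box_i\neg s\notin t'$.
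\end{itemize}
The \defin{successor} $\ell'$ of $\ell$ is defined, for such $s$ with attitude $\star$, by
$$
\ell'\pr{\Box_i,s}=h(s),\qquad
\ell'\pr{B_i,s}=\ell^+\pr{B_i,s},\qquad
\ell'\pr{\star_j,s}=\max(h(s)-1,0)\quad(j\in G_s\setminus\{i\}).
$$
The middle clause applies only to belief iterates, and all other values are $0$. The successor operation is monotone and treats different iterates independently. Since $\infty-1=\infty$, it sends sets to sets.

A \defin{state} is a pair $(t,S)$ of a type and a set of promises such that $\phi_s\in t$ whenever $\pr{\Box_i,s}\in S$. Let $W$ be a set of states that is \emph{downward closed}, meaning that $(t,S)\in W$ and $S_0\subseteq S$ imply $(t,S_0)\in W$. A pair $(t,\ell)$ is \defin{admissible} if $t$ together with the support of $\ell$ is a state in $W$.

A \defin{route} of length $n\geq0$ is a sequence of steps through types $t_0,\dots,t_n$. Given a route, $\ell_j$, $S_j$ and $U_j$ denote the results of taking $j$ successors of $\ell$, of $S$ and of $\emptyset$, respectively. Thus $U_j\subseteq S_j$ consists of the promises incurred on the route itself.

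Now fix a formula $e\in\Sigma$ of the form $I^\star_G\psi$ or $C^\star_G\psi$. An \defin{$e$-route} is a route whose $j$th move is $\star_{a_j}$ for some $a_j\in G$. For $N\geq1$, an \defin{$N$-plan} for $(t,S)$ is an $e$-route from $t_0=t$ such that
\begin{itemize}
\item $a_j\neq a_{j+1}$ for $1\leq j<\min(n,N)$;
\item $(t_j,S_j)\in W$ for $j\leq\min(n,N)$, and $(t_j,U_j)\in W$ for all $j\leq n$.
\end{itemize}
The point of this definition is that finite promises expire after enough changes of agent.

\begin{lemma}\label{lem:expire}
Suppose $\ell$ has support contained in $S$ and all its values are less than $N$. Along any $N$-plan for $(t,S)$, every $(t_j,\ell_j)$ is admissible, and $\ell_j\leq U_j$ for $j\geq N$.
\end{lemma}

\begin{proof}
By monotonicity $\ell_j\leq S_j$. We claim that for $1\leq j\leq\min(n,N)$ and each promise $\pi\notin U_j$, we have $\ell_j(\pi)\leq N-j$, and even $\ell_j(\pi)\leq\max(N-j-1,0)$ unless $\pi$ belongs to $a_j$. Indeed, the value of such a $\pi$ is computed from values of promises of $a_j$ that are neither in $U_{j-1}$ nor born at $t_{j-1}$. Those values are at most $N-j$: by assumption if $j=1$, and otherwise by induction, since $a_j\neq a_{j-1}$. For agents other than $a_j$, one is then subtracted. This proves the claim. If $n\geq N$ it gives $\ell_N\leq U_N$, and monotonicity gives the rest.
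\end{proof}

For $Z\subseteq W$, an $N$-plan is \defin{$Z$-successful} if $\psi\notin t_n$, or if $n\geq N$ and $(t_n,U_n)\in Z$. A $Z$-successful $(N+1)$-plan is also a $Z$-successful $N$-plan. Let
$$
\Phi_e(Z)=\{(t,S)\in W:\text{for every }N\text{ there is a $Z$-successful $N$-plan for }(t,S)\}.
$$
The operator $\Phi_e$ is monotone. Since $W$ is finite, its least fixed point is $\bigcup_r\Phi_e^r(\emptyset)$.

\begin{definition}
A \defin{certificate} is a downward closed set $W$ of states such that every $(t,S)\in W$ satisfies the following.
\begin{itemize}
\item[(W1)] If $\star\in\{K,\Box\}$ and $\star_i\alpha\in\Sigma\setminus t$, there is a $\star_i$-step from $t$ to a type $t'$ with $\alpha\notin t'$ and $(t',S')\in W$. For each $i$ there is a $D_i$-step from $t$ to a type $t'$ with $(t',S')\in W$. Here $S'$ is the successor of $S$.
\item[(W2)] If $e\in\Sigma\setminus t$ is an iterate, then $(t,S)\in\Phi_e(\emptyset)$.
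\item[(W3)] If $e=C^\star_G\psi\in\Sigma\setminus t$, then $(t,S)$ is in the least fixed point of $\Phi_e$.
\end{itemize}
\end{definition}

\subsection{From consistency to certificates}

We work in a generality that will be useful in Section \ref{sec:weak}. A \defin{theory} is a set $T$ of formulas that contains the axioms of $\EL$ for each agent, (Fix), and all formulas $s\to s^n$, and is closed under modus ponens, necessitation for $K_i$ and $\Box_i$, and (Ind). It \defin{supports} an iterate $I\psi$ if it is closed under those instances of (LI) that have a conclusion $\chi\to I\psi$ and whose letters $p_j$ do not occur in $\Sigma$. Put
$$
W_T=\{(t,S): t\land S^n\text{ is $T$-consistent for every }n\}.
$$
This is a downward closed set of states. As there are finitely many pairs $(t,S)$, we can fix $d\geq2$ such that $(t,S)\in W_T$ whenever $t\land S^d$ is $T$-consistent.

A \emph{world} is a maximal $T$-consistent set, and its type is its intersection with $\Sigma$. Let $R_{K_i},R_{\Box_i},R_{B_i}$ be the canonical relations on worlds, and let $R_{D_i}=R_{\Box_i}\cap R_{B_i}$. All are contained in $R_{K_i}$. Every world has an $R_{D_i}$-successor, because (wF) yields $\Box_i\alpha\land B_i\beta\to\Diamond_i(\alpha\land\beta)$.

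For each iterate $s\in\Sigma$ choose a letter $p_s$ not occurring in $\Sigma$, with distinct letters for distinct iterates. Put $s^{(n)}=f_s^n(p_s)$, and define $S^{(n)}$ accordingly. A world is \emph{good} if it contains all level hypotheses for these letters. Successors of good worlds are good. If a formula $\alpha$ belongs to every good world, then $H\to\alpha\in T$ for some finite conjunction $H$ of level hypotheses. Every good world contains $s\to s^{(n)}$, $s^{(n+1)}\to s^{(n)}$ and $s^{(n)}\to s^n$.

\begin{lemma}\label{lem:transport}
Let $x\,R_m\,y$, where $x$ and $y$ have types $t$ and $t'$. Then $m$ gives a step from $t$ to $t'$. Let $S'$ be the successor of a set $S$ along this step. If $S^{n+1}\in x$ then $(S')^n\in y$. If $x$ is good and $S^{(n+1)}\in x$, then $(S')^{(n)}\in y$.
\end{lemma}

\begin{proof}
Let $m$ be a move of $i$. The first claim follows from $\mathsf{S5}$ for $K_i$, $\mathsf{S4}$ for $\Box_i$, and (CB). We prove the last claim; the second has the same proof with $\top$ in place of $p_s$.

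Promises born at $t$ hold in $x$ at level $(n+1)$. For $\pr{\Box_i,s}$, this is because $s\in x$ gives $s^{(n+2)}\in x$. For $\pr{B_i,s}$, it is because $\neg K_i\neg s\in x$ gives $\neg K_i\neg B_is^{(n+1)}\in x$, and $B_is^{(n+1)}$ begins with $K_i$. For the same reason, formulas $B_is^{(n+1)}$ pass from $x$ to $y$.

If $h(s)=\infty$, then $\Box_is^{(n+1)}\in y$. In case (a) this follows from positive introspection, and in case (b) from (RB). In case (c), $\Diamond_is\in y$ gives $\Diamond_i\Box_is^{(n+1)}\in y$, and $y$ contains the disjunction in (CB). Hence $y$ contains $s^{(n+1)}$, and with it $\star_js^{(n)}$ for every $j\in G_s$. Finally, level $(n+1)$ implies level $(n)$.
\end{proof}

Fix $\star$, $G$, $\psi$ and $N\geq1$. An \emph{alternating path} is a sequence of worlds linked by relations $R_{\star_a}$ with $a\in G$, in which consecutive links use different agents.

\begin{lemma}\label{lem:unfold}
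For each formula $\gamma$ there is a formula $\delta$, built from $\gamma$, $\psi$ and $\top$ by $\land$, $\lor$ and the modalities $\star_a$, with the following properties.
\begin{enumerate}
\item $\delta\to\psi\land E(\delta\lor\gamma)\in T$.
\item If every alternating path from $x$ of length less than $N$ ends in a world containing $\psi$, and every one of length $N$ ends in a world containing $\gamma$, then $\delta\in x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in G\cup\{0\}$, where $0$ is not an agent, put $\gamma_0^a=\gamma$ and $\gamma_{j+1}^a=\psi\land\bigwedge_{b\in G\setminus\{a\}}\star_b\gamma_j^b$. The hypothesis of (2) says that $\gamma_N^0\in x$. Let
$$
\delta=\gamma_N^0\lor\bigvee_{0<j<N,\ a\in G}(\gamma_j^a\land\star_a\gamma_j^a).
$$
Then (1) follows from the theorem $\star_a\alpha\to\star_a(\alpha\land\star_a\alpha)$.
\end{proof}

\begin{proposition}\label{pro:cert}
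For every theory $T$, the set $W_T$ satisfies (W1) and (W3). It satisfies (W2) for each iterate that $T$ supports.
\end{proposition}

\begin{proof}
For (W1), take a world containing $t\land S^{d+1}$, take a suitable canonical successor, and apply Lemma \ref{lem:transport}.

For the other conditions we use the following consequence of that lemma.
\begin{itemize}
\item[$(\dagger)$] Let $x_0,\dots,x_n$ be an alternating path with $n\leq N$ and $t\land S^{d+N}\in x_0$. Then its types form an $N$-plan for $(t,S)$. Moreover $U_n^k\in x_n$ for all $k$, and if $x_0$ is good then $U_n^{(k)}\in x_n$ for all $k$.
\end{itemize}
Indeed, $S_j^{d+N-j}\in x_j$, so $(t_j,S_j)\in W_T$. The claims about $U_n$ follow by starting from the empty set of promises at level $k+n$.

\emph{(W3).} Let $e=C\psi$, and let $F$ be the least fixed point of $\Phi_e$. Choose $N$ so large that no state of $W_T\setminus F$ has an $F$-successful $N$-plan. Put
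$$
\gamma=\bigvee_{(t,S)\in W_T\setminus F}t\land S^{d+N}.
$$
Let $\gamma\in x$. By $(\dagger)$, every alternating path from $x$ of length at most $N$ ends in a world containing $\psi$. If the length is $N$, then $(t_N,U_N)\in W_T\setminus F$, so the last world contains $\gamma$. Lemma \ref{lem:unfold} now gives $\gamma\to\delta\in T$, and hence $\delta\to\psi\land E\delta\in T$. By (Ind), $\gamma\to e\in T$. Each disjunct of $\gamma$ is consistent, so $e$ belongs to the type of every state outside $F$.

\emph{(W2).} Let $e=I\psi$ be supported. Suppose $(t,S)\in W_T$ has no $\emptyset$-successful $N$-plan for some $N$. We show that $e\in t$. Call $(u,V)\in W_T$ \emph{blocked} if no $e$-route from $u$ both ends in a type omitting $\psi$ and keeps all its states $(u_j,V_j)$ in $W_T$, where $V_j$ is the $j$th successor of $V$. Put
$$
\gamma=\bigvee_{(u,V)\text{ blocked}}u\land V^{(d+1)},\qquad\text{so that}\qquad
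\gamma'=\bigvee_{(u,V)\text{ blocked}}u\land V^{(d+2)}.
$$
Suppose a good world contains the disjunct of $\gamma'$ for $(u,V)$. It contains $\psi$, since $(u,V)$ is blocked. By Lemma \ref{lem:transport}, each of its $R_{\star_a}$-successors with $a\in G$ contains $u_1\land V_1^{(d+1)}$ for the corresponding step. So $(u_1,V_1)$ is in $W_T$, and it too is blocked. Thus every good world contains $\gamma'\to\psi\land E\gamma$.

Let $\chi=t\land S^{d+N}$, and let $x$ be a good world containing $\chi$. By $(\dagger)$, every alternating path from $x$ of length at most $N$ ends in a world containing $\psi$. If the length is $N$, then $(t_N,U_N)$ is blocked, since otherwise we could extend the route to an $\emptyset$-successful $N$-plan. So the last world contains $\gamma$.

Take $\delta$ from Lemma \ref{lem:unfold}, and put $\Gamma=\delta\lor\gamma$. We have shown that all good worlds contain $\chi\to\Gamma$. They all contain $\gamma'\to\gamma$, and hence, by the form of $\delta$, also $\delta'\to\delta$. So they all contain $\Gamma'\to\psi\land E\Gamma$. Both premises of (LI) therefore belong to $T$ for a suitable $H$, and $\chi\to e\in T$. As $\chi$ is consistent, $e\in t$.
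\end{proof}

\subsection{From certificates to models}

Let $W$ be a certificate and let $t_*$ be a type occurring in $W$. We build a countable tree $X$. Each node $x$ has a type $t_x$, an \emph{index} $k_x\in\omega$, and a label $\ell_x\leq k_x$ such that $(t_x,\ell_x)$ is admissible. We write $\ell_x^+$ for $\ell_x$ with the promises born at $t_x$ raised to $\infty$.

The root has type $t_*$, index $0$ and the zero label. Suppose a move $m$ gives a step from $t_x$ to $t'$, and the successor $\ell'$ of $\ell_x$ makes $(t',\ell')$ admissible. Then for every $k>k_x$, the node $x$ has an \emph{$m$-child} with type $t'$, index $k$ and label $\min(\ell',k)$.

The cells of agent $i$ are the connected components of the edges made by moves of $i$. Let $O^i_k(x)$ consist of $x$ and those descendants of $x$ that are reached by local moves of $i$ through a child of index at least $k$. Write $O^i(x)$ for $O^i_0(x)$. If $y\in O^i_k(x)$ and $y\neq x$, then $O^i(y)\subseteq O^i_k(x)$. So these sets form neighborhood bases for a topology $\cT_i$, in which the cells are open. Put $|\alpha|=\{x:\alpha\in t_x\}$, and let each letter $p$ denote $|p|$.

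We make two observations. First,
\begin{equation}\label{eq:box}
|\star_i\alpha|=\star_i|\alpha|\qquad\text{whenever }\star_i\alpha\in\Sigma.
\end{equation}
For $K_i$ and $\Box_i$, the inclusion from left to right follows from the definition of a step. The converse follows from (W1), which supplies witnessing children of all large indices. The case of $B_i$ follows by composition.

Second,
\begin{equation}\label{eq:cell}
\ell_x^+\pr{B_i,s}\text{ is constant on each cell of agent }i.
\end{equation}
Indeed, this promise is born either at every node of the cell or at none. In the latter case its finite value is passed unchanged along each edge of the cell, since indices increase.

\begin{lemma}\label{lem:keep}
Let $s=I^\star_G\phi\in\Sigma$, and suppose $\val\phi=|\phi|$. If $\phi\in t_x$ and $\ell_x^+\pr{\star_j,s}\geq n$ for all $j\in G$, then $s^{n+1}$ is true at $x$.
\end{lemma}

\begin{proof}
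We use induction on $n$; the case $n=0$ is immediate. Let $n\geq1$ and $i\in G$. We must show that $\star_is^n$ is true at $x$.

Suppose $y$ is a child made by a move of $i$, with $\ell_y\pr{\Box_i,s}\geq n$ and $\ell_y^+\pr{\star_i,s}\geq n$. Then $\phi\in t_y$ by admissibility, and $\ell_y\pr{\star_j,s}\geq n-1$ for the other $j\in G$ by the definition of successors. So $s^n$ is true at $y$ by the induction hypothesis.

If $\star=\Box$, clause (a) shows that every $y\neq x$ in $O^i_n(x)$ is such a node. The induction hypothesis also applies to $x$ itself. So $\Box_is^n$ is true at $x$.

If $\star=B$, then by (W1) every neighborhood of every node in $\Pi_i(x)$ contains a $D_i$-child $z$ of that node with index at least $n$. By \eqref{eq:cell} and clauses (b) and (a), every $y\in O^i(z)$ is a node of the kind just described. So the interior of $\val{s^n}$ is dense in $\Pi_i(x)$.
\end{proof}

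\begin{lemma}\label{lem:route}
Let $t_0,\dots,t_n$ be an $e$-route along which every $(t_j,\ell_j)$ is admissible, and let
$$
Z_j=\{y:t_y=t_j\text{ and }\ell_y\leq\ell_j\}.
$$
Then $Z_0$ is disjoint from $E^n(X\setminus Z_n)$, where $E$ has the attitude and group of $e$.
\end{lemma}

\begin{proof}
By induction on $n$, it suffices to show that if the first move is $\star_i$ and $x\in Z_0$, then $x\notin\star_i(X\setminus Z_1)$. By monotonicity and downward closure, $x$ has $\star_i$-children in $Z_1$ of all large indices. This settles the cases $\star=K$ and $\star=\Box$.

Let $\star=B$, and let $z$ be one of these children. We show that $Z_1$ is dense in the nonempty open set $O^i(z)\subseteq\Pi_i(x)$. Let $y\in O^i(z)$. Since $t_1$ is $i$-settled, $t_y$ and $t_1$ contain the same formulas $\Box_i\alpha$, so there is a $\Box_i$-step from $t_y$ to $t_1$. We claim that
$$
\ell_y^+\pr{B_i,s}\leq\ell_1\pr{B_i,s}\qquad\text{and}\qquad\ell_y^+\pr{\Box_i,s}\leq\ell_1\pr{\Box_i,s}
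$$
whenever these promises exist. The first inequality follows from \eqref{eq:cell}.

For the second, we use induction along the path from $z$ to $y$, starting from $\ell_z\leq\ell_1$. A value inherited by clause (a) is covered by induction. A value supplied by clause (b) is at most $\ell_1\pr{B_i,s}$, which is at most $\ell_1\pr{\Box_i,s}$ because the first move of the route is generic. A value $\infty$ supplied by birth or by clause (c) requires $\Box_i\neg s\notin t_y$. Then $\Box_i\neg s\notin t_1$, and so $\ell_1\pr{\Box_i,s}=\infty$ by (c). This proves the claim.

It follows that the successor of $\ell_y$ along the $\Box_i$-step to $t_1$ is at most $\ell_1$. So $y$ has $\Box_i$-children in $Z_1$ of all large indices.
\end{proof}

\begin{proposition}\label{pro:model}
In this model $\val\alpha=|\alpha|$ for all $\alpha\in\Sigma$. Every cell is homeomorphic to $\Q$.
\end{proposition}

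\begin{proof}
We use induction on $\alpha$. The Boolean cases are immediate, and \eqref{eq:box} handles $K_i$ and $\Box_i$.

Let $e=I^\star_G\psi$. If $e\in t_x$, then $\psi\in t_x$ and each $\pr{\star_j,e}$ with $j\in G$ is born at $t_x$. By Lemma \ref{lem:keep}, all levels of $e$ are true at $x$. If $e\notin t_x$, apply (W2) to $t_x$ and the support of $\ell_x$, with $N>k_x$. Lemmas \ref{lem:expire} and \ref{lem:route} give $x\notin E^n(X\setminus Z_n)$ for a set $Z_n$ disjoint from $\val\psi$. So $e$ is false at $x$.

Let $e=C^\star_G\psi$. By \eqref{eq:box} we have $|e|\subseteq\val\psi\cap E|e|$, so $|e|\subseteq\val e$. For the converse, by (W3) it suffices to show that $x\notin\val e$ whenever $\ell_x\leq S$ for some $(t_x,S)\in\Phi_e^r(\emptyset)$. We use induction on $r$. Take a $\Phi_e^{r-1}(\emptyset)$-successful $N$-plan with $N>k_x$, and apply Lemmas \ref{lem:expire} and \ref{lem:route} with $\ell=\ell_x$. Either $\psi\notin t_n$, or $\ell_n\leq U_n$ and $(t_n,U_n)\in\Phi_e^{r-1}(\emptyset)$. In both cases $Z_n$ is disjoint from $\val e$. Since $\val e\subseteq E^n\val e\subseteq E^n(X\setminus Z_n)$, we get $x\notin\val e$.

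Finally, each $O^i_k(x)$ is closed. To see this, let $y\notin O^i_k(x)$. If $x\in O^i(y)$, then $O^i_l(y)$ misses $O^i_k(x)$ for large $l$; otherwise $O^i(y)$ does. Also $\bigcap_kO^i_k(x)=\{x\}$, and $D_i$-children ensure that there are no isolated points. So each cell is a countable, second countable, regular Hausdorff space without isolated points. By Sierpi\'nski's theorem \cite{Sierpinski}, such a space is homeomorphic to $\Q$.
\end{proof}

\subsection{Proofs of the technical results}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Soundness is Proposition \ref{pro:sound}. The theorems of $\CEL$ form a theory $T$ that supports every iterate. Let $\phi$ be consistent and let $\Sigma$ be its closure. Then $(t_*,\emptyset)\in W_T$ for some type $t_*$ containing $\phi$. Apply Propositions \ref{pro:cert} and \ref{pro:model}.
\end{proof}

For formulas without iterates, the same proof shows that the systems $\EL$ together with (Fix) and (Ind) are complete.

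\begin{proof}[Proof of Theorem \ref{thm:exp}]
The fragment with $K_1$, $K_2$ and $C^K_{\{1,2\}}$ is two-agent $\mathsf{S5}$ with common knowledge, which is EXPTIME-hard \cite{HM}.

By the preceding results, $\phi$ is satisfiable if and only if it belongs to a type in some certificate for its closure. There are exponentially many states. Start with all of them, and repeatedly delete those that violate (W1)--(W3). The conditions are monotone in $W$, so no state of a certificate is ever deleted. They are antitone in $S$, so downward closure is preserved. Hence the process ends with the largest certificate.

It remains to compute $\Phi_e(Z)$ in exponential time. Let $M$ be one more than the number of quadruples $(t,S,U,a)$ consisting of a type, two sets of promises, and an agent. We claim that a $Z$-successful $M$-plan yields a $Z$-successful $N$-plan for every $N$. If its length is less than $M$, it already is one. Otherwise some quadruple $(t_j,S_j,U_j,a_j)$ occurs twice with $1\leq j\leq M$. Repeating the intervening segment lengthens the alternating initial part as much as we like, without changing the final pair $(t_n,U_n)$. This proves the claim.

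The existence of a $Z$-successful $M$-plan is a reachability problem on the exponentially many tuples $(t_j,S_j,U_j,a_j,\min(j,M))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
The plane, with trivial partitions, is a model, so provable formulas are valid on it. Conversely, take a countermodel $X$ from Theorem \ref{thm:complete}. We construct a map $g:\Q\times\Q\to X$, with any prescribed point in its range, that is continuous and open into $\cT_1$ on each row and into $\cT_2$ on each column. Then $g^{-1}$ commutes with $\Box_1$, $\Box_2$ and arbitrary intersections. So it commutes with $I$ and, by transfinite iteration, with $C$, and the countermodel transfers to the plane.

We define $g$ one point at a time. On defining $g(z)$, choose intervals $J_0(z)\supsetneq J_1(z)\supsetneq\cdots$ in the row of $z$, shrinking to $z$, with irrational endpoints never used before. Choose also a decreasing base of $\cT_1$-open neighborhoods $O_n(z)$ of $g(z)$, and commit to $g[J_n(z)]\subseteq O_n(z)$. Take $J_0(z)$ so small that, for each earlier point $z'$,
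\begin{itemize}
\item it misses the column of $z'$, unless that is the column of $z$;
\item it misses $J_0(z')$ if $z\notin J_0(z')$;
\item it lies in $J_n(z')\setminus J_{n+1}(z')$ if $z$ does, in which case we also take $O_0(z)\subseteq O_n(z')$.
\end{itemize}
Do the same for the column of $z$, with $\cT_2$.

By the first condition, no undefined point lies in both a row interval and a column interval. By the other two, the commitments on an undefined point reduce to the innermost one. So $g$ can always be extended to any given point. Moreover, at each finite stage $J_n(z)\setminus J_{n+1}(z)$ contains points outside all later intervals, and such a point may be given any value in $O_n(z)$. Interleaving these countably many tasks, we obtain a total map with $g[J_n(z)]=O_n(z)$ for all $z$ and $n$, and likewise for columns.
\end{proof}

\section{Weaker Systems}\label{sec:weak}

It is natural to ask whether (LI) could be traded for a few ordinary axioms. A \defin{schematic rule} consists of finitely many premises and a conclusion, and is applied through its substitution instances. An axiom scheme is a rule with no premises. A rule is \defin{sound} if its conclusion is true throughout every model in which its premises are true throughout. Modus ponens, necessitation and (Ind) are sound schematic rules.

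In this section $I$ and $E$ stand for $I^\Box_{\{1,2\}}$ and $E^\Box_{\{1,2\}}$, and iterates of the form $I\phi$ are called \emph{special}. The \defin{rank} of a rule is the number of its distinct special subformulas.

\begin{theorem}\label{thm:nfa}
For every $k\geq2$ there is a valid formula, whose only modalities are $\Box_1$, $\Box_2$ and $I$, that cannot be derived by sound schematic rules of rank less than $k$. Hence no fragment containing these three modalities, including the full language, is axiomatized by finitely many sound schematic rules.
\end{theorem}

Take letters $q$ and $a_i,b_i,c_i$ for $1\leq i\leq k$, and write $a=\bigvee_ia_i$. Let
$$
\Delta=\bigwedge_{i}\Big[\big(a_i\to q\land Ic_i\land E(a\lor b_i)\big)\land\big(b_i\land c_i\to q\land Eb_i\big)\Big],\qquad
\theta_k=I\Delta\land a\to Iq .
$$

\begin{lemma}\label{lem:theta}
The formula $\theta_k$ is valid.
\end{lemma}

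\begin{proof}
We show by induction on $n$ that $E^n\Delta\land a\to E^nq$ and $E^n\Delta\land b_i\land E^nc_i\to E^nq$ are valid. The case $n=0$ is immediate. Since $E$ is factive, $E^{n+1}\Delta\land a_i$ implies $E(E^n\Delta\land E^nc_i\land(a\lor b_i))$. Likewise $E^{n+1}\Delta\land b_i\land E^{n+1}c_i$ implies $E(E^n\Delta\land E^nc_i\land b_i)$. In both cases the induction hypothesis gives $E^{n+1}q$.
\end{proof}

We refute $\theta_k$ in a structure $\cN$ where $I$ is interpreted incorrectly, in a way that no rule of small rank can detect. Take vertices $v_1,\dots,v_k,w_1,\dots,w_k$. Draw arrows from $v_i$ to every $v_j$ and to $w_i$, and from $w_i$ to every vertex. Let $X$ be the set of pairs $(u,n)$, where $u$ is a vertex and $n\in\omega$ is a \emph{height}. So $X$ is the union of the \emph{rays} $P_i=\{v_i\}\times\omega$ and $Q_i=\{w_i\}\times\omega$. The topologies are as follows.
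\begin{itemize}
\item A set is $\cT_2$-open if it contains $(u,2n)$ whenever it contains $(u,2n+1)$.
\item A set is $\cT_1$-open if it contains $(u,2n+1)$ whenever it contains $(u,2n+2)$, and it contains all but finitely many points of $\{u'\}\times\omega$ whenever it contains $(u,0)$ and there is an arrow from $u$ to $u'$.
\end{itemize}
Any other agents have the indiscrete topology, and all partitions are trivial. Every operator has its usual meaning except $I$, which is interpreted by
$$
IY=\begin{cases}
X&\text{if }Y=X,\\
P_i&\text{if $X\setminus Y$ is a nonempty finite subset of }Q_i,\\
\emptyset&\text{otherwise.}
\end{cases}
$$
If $X\setminus Y$ is a finite subset of $Q_i$, then so are the complements of $\Box_1Y$ and $\Box_2Y$. Hence $IY\subseteq E^nY$ for all $n$.

Let $a_i$ denote $P_i$, let $b_i$ denote $Q_i$, let $c_i$ denote $X\setminus\{(w_i,0)\}$, and let $q$ denote the intersection of the sets denoted by the $c_i$. Then $\Delta$, and so $I\Delta$, is true everywhere. But $Iq$ is true nowhere, since $k\geq2$. Thus $\theta_k$ fails in $\cN$.

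\begin{lemma}\label{lem:small}
Fix a valuation on $\cN$ and a closure $\Sigma$ with fewer than $k$ special iterates. There is a certificate whose types are exactly the types of the points of $\cN$.
\end{lemma}

\begin{proof}
Let $T$ consist of the formulas true throughout $\cN$ under every valuation that agrees with the given one on the letters of $\Sigma$. This is a theory. By the proof of Proposition \ref{pro:sound}, it supports every iterate that is not special. A formula $t\land S^n$ is $T$-consistent just in case it is true at some point, so $W_T$ has the required types. By Proposition \ref{pro:cert}, it remains to verify (W2) for a special iterate $e=I\psi$. Let $(t,S)\in W_T$ with $e\notin t$, and let $N\geq1$. Choose a point $x_0$ satisfying $t\land S^{d+N}$.

Call $i$ \emph{used} if some special iterate $s\in\Sigma$ has extension $P_i$. For used $i$, choose a finite initial segment $F_i$ of $Q_i$ outside of which $\Box_1s^d\land\Box_2s^d$ holds for all such $s$. For unused $i$, let $F_i=\emptyset$. There is an unused index $i_0$. Since $e$ is false at $x_0$, we can choose a point $z\notin\val\psi$, with $z\notin F_i$ in case $x_0\in P_i$.

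We walk from $x_0$ to $z$ by two kinds of transition. A \emph{descent} goes from $(u,n+1)$ to $(u,n)$. It is made by agent 2 if $n$ is even, and by agent 1 if $n$ is odd. A \emph{jump} is made by agent 1 and goes from $(u,0)$ to a point of odd height on a ray $\{u'\}\times\omega$, where there is an arrow from $u$ to $u'$. We choose this height so large that the jump preserves the truth of every $\Box_1\alpha\in\Sigma$, and of every $\Box_1s^n$ with $s\in\Sigma$ and $n\leq d+N$. This is possible because only finitely many open sets are involved.

If $x_0$ lies on a ray $Q_i$, descend to its bottom, jump to a point above $z$, and descend to $z$. If $x_0$ lies on a ray $P_i$, descend to its bottom, jump to $P_{i_0}$ and descend, jump to $Q_{i_0}$ and descend, and then jump above $z$ and descend to $z$. In both cases the agents alternate. Also, after visiting a ray $P_i$ the walk never enters $F_i$.

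The types of the points $x_0,\dots,x_n=z$ of the walk form an $e$-route. A transition by agent $a$ preserves the relevant formulas $\Box_as^l$, and belief formulas have the same truth value everywhere. So, as in Lemma \ref{lem:transport}, the following holds for each iterate and each $l<d+N$: if a set of promises for that iterate holds at $x_j$ at level $l+1$, then the promises for that iterate in its successor hold at $x_{j+1}$ at level $l$. In particular $x_j$ satisfies $S_j^{d+N-j}$, and so $(t_j,S_j)\in W_T$, for $j\leq\min(n,N)$.

It remains to check that $x_j$ satisfies $U_j^d$ for all $j\leq n$. Suppose first that $s$ is not special. Its mutual operator is either a single $\Box_a$ or takes only the values $\emptyset$ and $X$, so all its levels from the second onward coincide. Its promises therefore pass along the walk without loss of level.

Suppose now that $s$ is special. Then $U_j$ contains a promise for $s$ only if $s$ is true at an earlier point of the walk. Either $\phi_s$ is true everywhere, and so is the promise; or that earlier point lies in $P_i=\val s$, and the promise holds at level $d$ because $x_j\notin F_i$.

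So the route is an $N$-plan, and its last type omits $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nfa}]
Consider a sound rule of rank less than $k$. Suppose that under some valuation on $\cN$ its premises are true everywhere and its conclusion fails at a point of type $t_*$, where types are taken in the closure of the formulas of the rule. Lemma \ref{lem:small} and Proposition \ref{pro:model} give a genuine model whose root has type $t_*$, and in which every type is the type of a point of $\cN$. This contradicts soundness.

So the rule preserves truth throughout $\cN$ under each valuation. The same holds for its substitution instances, since a substitution amounts to a change of valuation. Everything derivable by such rules is therefore valid in $\cN$. The valid formula $\theta_k$ is not.
\end{proof}

\section{Conclusion and Discussion}\label{sec:dis}

Once knowability and belief are grounded in evidence, the hierarchy that is used to explain common attitudes no longer obeys the axioms that are used to reason about them. We have determined the laws it does obey. They can be decided as efficiently as those of classical common knowledge, and they can all be derived by induction on an unspecified level.

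That form of induction cannot be replaced by finitely many sound schemes. The formulas $\theta_k$ show why. A path leading away from $q$ must violate one of $k$ different hierarchies, and an argument that follows fewer than $k$ of them at once cannot rule it out. The fixed-point account escapes this problem because a true fixed point is inherited by all nearby points, so nothing about levels has to be remembered.

Some questions remain. Theorem \ref{thm:nfa} concerns fragments that include iterated knowability, and we have not settled the corresponding question for the language of belief alone. Nested iterates express the transfinite levels below $\omega^2$, and it would be interesting to know whether decidability extends to operators for higher levels. Finally, our models are built from copies of $\Q$. In a Baire space, countably many dense open sets always have a common point, so one should expect complete metric spaces of evidence to validate further laws of common belief.

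\begin{thebibliography}{99}\small

\bibitem{Aumann} R.~J. Aumann (1976): Agreeing to disagree. \emph{Annals of Statistics} 4, 1236--1239.

\bibitem{BBF} A. Baltag, N. Bezhanishvili \& S. Fern\'andez Gonz\'alez (2022): Topological evidence logics: multi-agent setting. In \emph{Language, Logic, and Computation (TbiLLC 2019)}, Springer.

\bibitem{BBOS} A. Baltag, N. Bezhanishvili, A. \"Ozg\"un \& S. Smets (2016): Justified belief and the topology of evidence. In \emph{Proc.\ of WoLLIC 2016}, Springer, 83--103.

\bibitem{BGG} A. Baltag, M. Gattinger \& D. Gomes (2025): Virtual group knowledge and group belief in topological evidence models. arXiv:2509.00184.

\bibitem{Barwise} J. Barwise (1988): Three views of common knowledge. In \emph{Proc.\ of the 2nd TARK}, Morgan Kaufmann, 365--379.

\bibitem{vBBCS} J. van Benthem, G. Bezhanishvili, B. ten Cate \& D. Sarenac (2006): Multimodal logics of products of topologies. \emph{Studia Logica} 84, 369--392.

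\bibitem{vBS} J. van Benthem \& D. Sarenac (2004): The geometry of knowledge. In \emph{Aspects of Universal Logic}, Universit\'e de Neuch\^atel.

\bibitem{BO} A. Bjorndahl \& A. \"Ozg\"un (2017): Logic and topology for knowledge, knowability, and belief (extended abstract). In \emph{Proc.\ of TARK 2017}. arXiv:1707.09978; full version arXiv:1612.02055.

\bibitem{DF} M. Di\'eguez \& D. Fern\'andez-Duque (2026): Common knowledge always, forever. arXiv:2602.13914.

\bibitem{Gabbay} D.~M. Gabbay (1981): An irreflexivity lemma with applications to axiomatizations of conditions on tense frames. In \emph{Aspects of Philosophical Logic}, Reidel, 67--89.

\bibitem{HM} J.~Y. Halpern \& Y. Moses (1992): A guide to completeness and complexity for modal logics of knowledge and belief. \emph{Artificial Intelligence} 54, 319--379.

\bibitem{Heifetz96} A. Heifetz (1996): Common belief in monotonic epistemic logic. \emph{Mathematical Social Sciences} 32, 109--123.

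\bibitem{Heifetz99} A. Heifetz (1999): Iterative and fixed point common belief. \emph{Journal of Philosophical Logic} 28, 61--79.

\bibitem{KK} J. Ko{\l}odziejski \& B. Klin (2022): Countdown $\mu$-calculus. In \emph{Proc.\ of MFCS 2022}.

\bibitem{Lewis} D. Lewis (1969): \emph{Convention}. Harvard University Press.

\bibitem{LM} L. Lismont \& P. Mongin (1995): Belief closure: a semantics of common knowledge for modal propositional logic. \emph{Mathematical Social Sciences} 30, 127--153.

\bibitem{Pratt} V.~R. Pratt (1979): Models of program logics. In \emph{Proc.\ of the 20th FOCS}, 115--122.

\bibitem{Rubinstein} A. Rubinstein (1989): The electronic mail game: strategic behavior under ``almost common knowledge''. \emph{American Economic Review} 79, 385--391.

\bibitem{Scott} D. Scott \& J.~W. de Bakker (1969): A theory of programs. Seminar notes, IBM, Vienna.

\bibitem{Sierpinski} W. Sierpi\'nski (1920): Sur une propri\'et\'e topologique des ensembles d\'enombrables denses en soi. \emph{Fundamenta Mathematicae} 1, 11--16.

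\bibitem{Stalnaker} R. Stalnaker (2006): On logics of knowledge and belief. \emph{Philosophical Studies} 128, 169--199.

\bibitem{Tanaka} Y. Tanaka (2025): Neighborhood and algebraic models for predicate modal logics with $\omega$-rules. arXiv:2511.10966.

\end{thebibliography}

\end{document}
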